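\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Growth and loss of the analyticity radius]{Growth and loss of the analyticity radius for the Navier--Stokes equations with analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when viscosity improves the radius of analyticity of a Navier--Stokes flow that is already analytic. Let $e^{\sigma\Lambda}u_0\in H^s$, where $\sigma>0$ and $\Lambda=(-\Delta)^{1/2}$. In dimension $d\ge2$ the threshold is $s_d=(d-5)/4$. For $s\ge s_d$ the equations are locally well-posed in this Gevrey space and the radius exceeds $\sigma$ at once. In three dimensions this lowers the known range $s\ge 1/2$ to $s\ge-1/2$, a full derivative below scaling. For every $s<s_d$ there are small real data whose global smooth solution has radius strictly less than $\sigma$ at arbitrarily small times. The loss is always $o(t^{1/(2+s_d-s)})$, and this rate is optimal. Failure of radius growth was recently shown by Chen, Li, Nguyen and Zhang for model equations; here it is proved for the Navier--Stokes equations themselves. The positive results hold on $\R^d$ and on the tori considered below. The counterexamples hold on $\R^d$ and on these tori for almost every aspect ratio.
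\end{abstract}

\maketitle

\section{INTRODUCTION}

Regular solutions of the Navier--Stokes equations are analytic in space at positive times \cite{FT,GK,LR}. Their radius of analyticity is the rate of exponential decay of the Fourier spectrum, and so measures the smallest active scale of the flow. For data of finite smoothness the radius starts from zero and grows at least like $\sqrt t$. For subcritical data it grows at least like $\sqrt{t|\log t|}$ \cite{HS,CGZ}. Much less is known when the radius is positive to begin with.

In this paper we study this situation for
\begin{equation}\label{ns}
u_t-\Delta u+B(u,u)=0,\qquad B(u,v)=\mathbb P(u\cdot\nabla v),\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
in dimension $d\ge2$, where $\mathbb P$ is the Leray projection. We assume that $e^{\sigma\Lambda}u_0\in H^s$ for some $\sigma>0$. Such a datum is smooth whatever the value of $s$. The index $s$ describes how singular its holomorphic extension is at distance $\sigma$ from the real space.

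\subsection*{Well-posedness in Gevrey spaces}
These spaces were brought into the subject by Foias and Temam \cite{FT}, who worked with $s=1$. In three dimensions, local well-posedness is known for $s>1/2$ \cite{BHT} and at $s=1/2$ \cite{Orf}. The usual proofs remove the weight by the inequality $e^{\sigma|p+q|}\le e^{\sigma|p|}e^{\sigma|q|}$. They then use estimates that are also valid for $\sigma=0$, and so they stop at the scaling index $d/2-1$.

We keep the deficit in the triangle inequality. It confines interactions at frequency $\lambda$ to an angle of order $\lambda^{-1/2}$, which gains $(d-1)/4$ derivatives. By incompressibility, exactly parallel waves do not interact, which gains another half. The resulting index is
\begin{equation}\label{sd}
s_d=\Big(\frac d2-1\Big)-\frac{d-1}4-\frac12=\frac{d-5}{4}.
\end{equation}
We prove that it is the exact threshold.

\subsection*{Growth and loss of the radius}
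For the viscous Burgers equation, complex poles can move towards the real axis before they recede \cite{Sen}. Chen, Li, Nguyen and Zhang \cite{CLNZ} point out that the existing Navier--Stokes theory does not say whether a positive radius must increase over a short time. They show that energy cancellation alone does not force an increase, using two models. One is a quadratic system on $\T^3$ that reduces to Burgers' equation on an invariant class. The other is a sparse Fourier projection of the quasi-geostrophic equation. To our knowledge the question has remained open for \eqref{ns} itself.

We show that the radius must increase if $s\ge s_d$, that it can decrease if $s<s_d$, and we find the sharp rate of decrease. The main difficulty is to produce complex singularities, since the nonlinearity has no sign. We first treat complex solutions whose spectrum lies in a cone. Their Picard terms depend holomorphically on the aspect ratio of the cone, and in the limit of a thin cone they obey a recursion with nonnegative coefficients. Subharmonicity carries the resulting lower bound to almost every aspect ratio, and then from complex to real data.

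Section 2 contains the main results and Section 3 their applications. These are proved in Sections 4 and 5. The Appendix contains a lemma on subharmonic functions.

\section{MAIN RESULTS}

We begin with notation. The domain $\Omega$ is either $\R^d$ or the torus
\[
\T^d_\ell=(\R/2\pi\Z)\times(\R/2\pi\ell\Z)^{d-1},\qquad \ell>0.
\]
On the torus all fields have mean zero. We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$. In the periodic case $d\xi$ denotes counting measure on the frequency lattice multiplied by the volume of a cell. With this convention $\widehat{fg}=\hat f*\hat g$ in both cases. Put $\jp\xi=(1+|\xi|^2)^{1/2}$ and
\[
\|f\|_{Gv(\rho,s)}=\big\|e^{\rho|\xi|}\jp\xi^s\hat f\big\|_{L^2},\qquad
\rad(f)=\sup\{\rho\ge0:\ \|f\|_{Gv(\rho,0)}<\infty\}.
\]
We denote by $G^s_\sigma$ the space of real divergence-free fields with $\|f\|_{Gv(\sigma,s)}<\infty$. The number $\sigma>0$ is fixed. Constants may depend on $d$, $s$, $\sigma$ and, locally uniformly, on $\ell$.

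The space $G^s_\sigma$ embeds in every Sobolev space $H^m$. We use the following classical facts (see \cite{Kato,LR}). For $m>d/2+1$, a divergence-free datum in $H^m$ has a unique maximal mild solution that is continuous in $H^m$, and this solution is global if the datum is small in $H^m$. By \emph{the solution} of \eqref{ns} we mean this one. Every solution constructed below from real data is continuous in all $H^m$, and therefore coincides with it.

\subsection{Data at or above the threshold}

\begin{theorem}\label{thmA}
Let $s\ge s_d$, $u_0\in G^s_\sigma$ and $M\ge0$. There is $T>0$ such that the solution belongs to $C([0,T];G^s_\sigma)$ and
\begin{equation}\label{growth}
\sup_{0\le t\le T}\|u(t)\|_{Gv(\sigma+M\sqrt t,\,s)}<\infty .
\end{equation}
The same $T$ works on a neighborhood of $u_0$ in $G^s_\sigma$, and there the map $u_0\mapsto u\in C([0,T];G^s_\sigma)$ is Lipschitz. In particular,
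\[
\lim_{t\to0^+}\frac{\rad(u(t))-\sigma}{\sqrt t}=+\infty .
\]
\end{theorem}

\begin{remark}
We have $s_2=-3/4$ and $s_3=-1/2$, while the scaling indices are $0$ and $1/2$. In particular, the three-dimensional equations are locally well-posed in $e^{-\sigma\Lambda}L^2$. The constants in the proof degenerate as $\sigma\to0$.
\end{remark}

\subsection{Data below the threshold}
For $s<s_d$ we set
\[
\delta=s_d-s,\qquad \gamma=\frac1{2+\delta}\in\Big(0,\frac12\Big).
\]

\begin{theorem}\label{thmB}
Let $s<s_d$ and $u_0\in G^s_\sigma$. Then
\[
\liminf_{t\to0^+}\frac{\rad(u(t))-\sigma}{t^\gamma}\ge0 .
\]
\end{theorem}

Thus the loss of radius is $o(t^\gamma)$. The next theorem shows that a loss occurs and that no better rate holds.

\begin{theorem}\label{thmC}
Let $s<s_d$, and let $\omega$ be a positive function with $\omega(t)\to0$ as $t\to0^+$. The following holds for $\Omega=\R^d$, and for $\Omega=\T^d_\ell$ for almost every $\ell>0$. There are data $u_0\in G^s_\sigma$ of arbitrarily small norm whose solution is global and satisfies
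\begin{equation}\label{loss}
\rad(u(T_j))\le\sigma-\omega(T_j)\,T_j^{\gamma}
\end{equation}
along a sequence of positive times $T_j\to0$.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thmC} needs a continuous aspect ratio. It does not decide the case of a prescribed torus, such as the standard torus $\ell=1$ used in \cite{CLNZ}. Theorems \ref{thmA} and \ref{thmB} hold for every $\ell$.
\end{remark}

\section{APPLICATIONS: WELL-POSEDNESS AND RADIUS GROWTH}

In this section $\Omega$ is $\R^d$, or $\T^d_\ell$ with $\ell$ outside a null set that does not depend on $s$.

\subsection{The well-posedness range}

\begin{cor}\label{cor1}
The equations \eqref{ns} are locally well-posed in $G^s_\sigma$ if and only if $s\ge(d-5)/4$. For smaller $s$ even existence fails: there are arbitrarily small data in $G^s_\sigma$ whose solution does not remain in $\bigcup_{r\in\R}G^r_\sigma$ on any interval $[0,T]$.
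\end{cor}

\subsection{Failure of radius growth}

\begin{cor}\label{cor2}
For every $s<s_d$ there is a real, global, smooth solution of \eqref{ns}, with datum arbitrarily small in $G^s_\sigma$, such that
\[
\rad(u(t))<\rad(u(0))=\sigma
\]
for some arbitrarily small $t>0$. No such solution has its datum in $G^{s_d}_\sigma$.
\end{cor}

\begin{remark}
In the first model of \cite{CLNZ} the radius at a prescribed small time equals its initial value. Corollary \ref{cor2} gives a strict decrease for the unmodified equations, already for $d=2$. The relation between nearly parallel modes and a small triangle deficit is also used in the quasi-geostrophic cascade of \cite{CLNZ}. There the unwanted interactions are removed by a projection, whereas here all interactions are present.
\end{remark}

\section{PROOFS OF MAIN RESULTS}

\subsection{The bilinear estimate}
For $\lambda\ge1$ we introduce a second weight and norm,
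\[
w_\lambda(\xi)=\lambda^{-1/2}(\lambda+|\xi|)\jp\xi^{s_d+1/2},\qquad
[f]_{\rho,\lambda}=\big\|e^{\rho|\xi|}w_\lambda\hat f\big\|_{L^2}.
\]
Note that $w_\lambda\simeq\lambda^{s_d+1}$ when $|\xi|\simeq\lambda$, and that $w_\lambda\ge\lambda^{-1/2}$ everywhere. The next lemma is a null form estimate, in the sense that a cancellation between parallel frequencies is exchanged for derivatives, as for wave equations in \cite{KM}.

\begin{lemma}\label{bil}
Let $u,v$ be complex divergence-free fields, $\rho\ge\sigma/4$, $s\ge s_d$ and $\lambda\ge1$. Then
\begin{align}
\|B(u,v)\|_{Gv(\rho,s-1)}&\le C\|u\|_{Gv(\rho,s+1/2)}\|v\|_{Gv(\rho,s+1/2)},\label{b1}\\
[\Lambda^{-1}B(u,v)]_{\rho,\lambda}&\le C[u]_{\rho,\lambda}[v]_{\rho,\lambda},\label{b2}
\end{align}
with $C$ independent of $\rho$ and $\lambda$.
\end{lemma}

\begin{proof}
Write the output frequency as $\zeta=p+q\ne0$ with $|p|\le|q|$. Let $\vartheta$ be the angle between $p$ and $\zeta$, and put
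\[
\Phi=|p|+|q|-|\zeta|,\qquad \theta=|p|-\frac{p\cdot\zeta}{|\zeta|}=|p|(1-\cos\vartheta).
\]
Since $|\zeta|\le|p|\cos\vartheta+|q|$, we have
\begin{equation}\label{geom}
\Phi\ge\theta,\qquad \Phi\ge(|q|-|\zeta|)_+\ge(|p|-|\zeta|)_+,\qquad |\zeta|\le2|q|.
\end{equation}
As $u$ is divergence-free and $q\wedge\zeta=-p\wedge\zeta$,
\[
|\hat u(p)\cdot\zeta|\le|\hat u(p)||\zeta|\sin\vartheta,\qquad
|\hat u(q)\cdot\zeta|\le|\hat u(q)|\frac{|p\wedge\zeta|}{|q|}\le|\hat u(q)||\zeta|\sin\vartheta .
\]
Moreover, $\sin^2\vartheta\le\min(1,2\theta/|p|)\le C(1+\Phi)\jp p^{-1}$.

Let $w$ be $\jp\cdot^{s+1/2}$ in the case of \eqref{b1}, and $w_\lambda$ in the case of \eqref{b2}. By \eqref{geom}, $\jp\zeta\le2\jp q\le C(1+\Phi)\jp\zeta$. Hence $w(\zeta)\le C(1+\Phi)^Cw(q)$. Put $f=e^{\rho|\cdot|}w|\hat u|$ and $g=e^{\rho|\cdot|}w|\hat v|$. We have $e^{\rho|\zeta|}\le e^{-\sigma\Phi/4}e^{\rho|p|}e^{\rho|q|}$, and the exponential absorbs the powers of $1+\Phi$. Therefore
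\[
e^{\rho|\zeta|}w(\zeta)\frac{|\widehat{B(u,v)}(\zeta)|}{|\zeta|}
\le C\int_{|p|\le|q|}\frac{e^{-\sigma\Phi/8}}{\jp p^{1/2}w(p)}\big(f(p)g(q)+g(p)f(q)\big)\,dp .
\]
By the Cauchy--Schwarz inequality and \eqref{geom}, the square of the right side is at most $CJ(\zeta)(f^2*g^2)(\zeta)$, where
\[
J(\zeta)=\int\frac{e^{-c\theta-c(|p|-|\zeta|)_+}}{\jp p\,w(p)^2}\,dp,\qquad c=\sigma/8 .
\]
The integrand changes by a bounded factor when $p$ moves a bounded distance. So in the periodic case $J$ is comparable to the corresponding Lebesgue integral. The integral of $e^{-cr(1-\cos\vartheta)}$ over the unit sphere is at most $C\jp r^{-(d-1)/2}$. Since $(d-3)/2=2s_d+1$, polar coordinates give
\[
J(\zeta)\le C\int_0^\infty\frac{\jp r^{2s_d+1}}{w(r)^2}\,e^{-c(r-|\zeta|)_+}\,dr .
\]
For $w=\jp\cdot^{s+1/2}$ this is at most $C\jp\zeta$. Dividing by $\jp\zeta$ and integrating in $\zeta$, we obtain \eqref{b1}. For $w=w_\lambda$ it is at most $C\int_0^\infty\lambda(\lambda+r)^{-2}dr=C$, which gives \eqref{b2}.
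\end{proof}

\subsubsection*{\bf Proof of Theorem \ref{thmA}.}
We run the mild solution scheme with a growing Gevrey weight, as in \cite{LR,BB}. Let $\rho(t)=\sigma+M\sqrt t$ and $T\le1$. Let $E$ be the space of real divergence-free fields with finite norm
\[
\|u\|_E=\Big(\int_0^T\|u(t)\|^4_{Gv(\rho(t),s+1/2)}dt\Big)^{1/4}.
\]
For $0\le\tau\le t\le1$ we have $\sqrt t-\sqrt\tau\le\sqrt{t-\tau}$, and so
\[
e^{(\rho(t)-\rho(\tau))|\xi|-(t-\tau)|\xi|^2}\le C_Me^{-(t-\tau)\jp\xi^2/2}.
\]
Let $y=e^{t\Delta}y_0+\int_0^te^{(t-\tau)\Delta}H\,d\tau$ and $Y=e^{\rho(t)|\xi|}\hat y$. Young's inequality in time gives, for each $\xi$,
\[
\|Y\|_{L^\infty_t}+\jp\xi^{1/2}\|Y\|_{L^4_t}\le C_M\Big(e^{\sigma|\xi|}|\hat y_0|+\jp\xi^{-1}\|e^{\rho(t)|\xi|}\hat H\|_{L^2_t}\Big).
\]
We multiply by $\jp\xi^s$ and take the $L^2$ norm in $\xi$. With $H=-B(u,v)$, Minkowski's inequality and \eqref{b1} yield
\begin{equation}\label{lin}
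\sup_{t\le T}\|y(t)\|_{Gv(\rho(t),s)}+\|y\|_E\le C_M\big(\|y_0\|_{Gv(\sigma,s)}+\|u\|_E\|v\|_E\big).
\end{equation}
The same pointwise bound and dominated convergence show that $y\in C([0,T];G^s_\sigma)$.

By \eqref{lin}, $\|e^{t\Delta}u_0\|_E$ is finite for $T=1$, so it tends to zero with $T$. For small $T$ it is therefore small on a whole neighborhood of $u_0$. The Duhamel map is then a contraction on a small ball of $E$. Its fixed point satisfies \eqref{growth} and depends on $u_0$ in a Lipschitz way, again by \eqref{lin}. The last assertion follows because $M$ is arbitrary. \qed

\subsection{The Picard series}
For a complex divergence-free datum define
\begin{equation}\label{picard}
u^{(1)}=e^{t\Delta}u_0,\qquad
u^{(n)}=-\sum_{k=1}^{n-1}\int_0^te^{(t-\tau)\Delta}B(u^{(k)},u^{(n-k)})\,d\tau .
\end{equation}
The term $u^{(n)}$ is a homogeneous polynomial of degree $n$ in $u_0$. We will use twice the bound for the Catalan numbers: if $c_1=1$ and $c_n=C\sum_{k=1}^{n-1}c_kc_{n-k}$, then $c_n\le(4C)^{n-1}$. The following is an estimate of Cauchy--Kovalevskaya type (compare \cite{Nis}).

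\begin{lemma}\label{ck}
Let $\rho\ge\sigma/2$, $0<h\le\sigma/4$, $\lambda\ge1$ and $[u_0]_{\rho,\lambda}\le A$. Then
\[
[u^{(n)}(t)]_{\rho-h,\lambda}\le A\,(C_1At/h)^{n-1},
\]
with $C_1$ independent of $\rho,h,\lambda$. If $C_1AT\le h/2$, the series $u=\sum u^{(n)}$ converges uniformly on $[0,T]$ to a mild solution with $[u(t)]_{\rho-h,\lambda}\le2A$.
\end{lemma}

\begin{proof}
We show by induction that $[u^{(n)}(t)]_{\rho-h,\lambda}\le c_nA^n(t/h)^{n-1}$ for all $h\in(0,\sigma/4]$. This is clear for $n=1$. For $n\ge2$ put $h'=(1-1/n)h$. From $|\xi|e^{-h|\xi|/n}\le n/h$ and \eqref{b2} we get
\begin{align*}
[u^{(n)}(t)]_{\rho-h,\lambda}&\le\frac{Cn}{h}\sum_{k=1}^{n-1}c_kc_{n-k}A^n\int_0^t\Big(\frac\tau{h'}\Big)^{n-2}d\tau\\
&=C\Big(\frac n{n-1}\Big)^{n-1}\sum_{k=1}^{n-1}c_kc_{n-k}\,A^n\Big(\frac th\Big)^{n-1}.
\end{align*}
So we may take $c_n=eC\sum c_kc_{n-k}$ and $C_1=4eC$. The series then converges absolutely in $C([0,T];H^m)$ for every $m$, and summing \eqref{picard} gives the integral equation.
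\end{proof}

\subsubsection*{\bf Proof of Theorem \ref{thmB}.}
Fix $M>0$. For small $t$ put $\lambda=(M/t)^\gamma$, $h=1/\lambda$ and $\rho=\sigma-h$. We have
\[
w_\lambda(\xi)\jp\xi^{-s}e^{-|\xi|/\lambda}
=\lambda^{1+\delta}\Big(\frac{\jp\xi}\lambda\Big)^{\delta+1/2}\Big(1+\frac{|\xi|}\lambda\Big)e^{-|\xi|/\lambda}.
\]
The factor after $\lambda^{1+\delta}$ is bounded and tends to zero pointwise as $\lambda\to\infty$. Hence $A=[u_0]_{\rho,\lambda}=o(\lambda^{1+\delta})$, and $At/h=MA\lambda^{-1-\delta}\to0$. By Lemma \ref{ck},
\[
\rad(u(t))\ge\sigma-2/\lambda=\sigma-2M^{-\gamma}t^\gamma
\]
for all small $t$. Since $M$ is arbitrary, the theorem follows. \qed

\subsection{Complex solutions with spectrum in a cone}
Complex solutions with one-sided spectrum were used by Li and Sinai \cite{LS} to prove blow-up for \eqref{ns}. We need a lower bound that is uniform as the cone becomes thin, and we obtain it by a different argument. For a sequence $(F_n)$ of complex numbers, define its decay rate by
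\[
\kappa(F_n)=-\limsup_{n\to\infty}\frac1n\log|F_n| .
\]

Fix an interval $I=[\ell_0,2\ell_0]$ and let $\ell\in I$. On $\R^d$, $\ell$ is only an auxiliary parameter. Let $\lambda$ be a large perfect square and $0<T\le\lambda^{-2}$. Put
\[
\mu=\sqrt\lambda/\ell,\qquad S=\operatorname{diag}(\lambda,\mu,\dots,\mu),\qquad
u(t,x)=T^{-1}S^{-1}U(t/T,Sx).
\]
We call the new variables $\tau$ and $X$, and the new frequency $\Xi=(\Xi_1,\Xi')=S^{-1}\xi$. In the periodic case $\Xi$ runs over $\lambda^{-1}\Z\times\lambda^{-1/2}\Z^{d-1}$, a lattice that does not depend on $\ell$. The equations become
\begin{equation}\label{resc}
\partial_\tau\hat U+\nu q_\eps\hat U=-P_\eps\,\widehat{U\cdot\nabla U},\qquad
q_\eps=\Xi_1^2+\eps|\Xi'|^2,\qquad
P_\eps V=V-\frac{\Xi\cdot V}{q_\eps}(\Xi_1,\eps\Xi'),
\end{equation}
where $\nu=\lambda^2T\le1$ and $\eps=1/(\ell^2\lambda)$.

Fix nonzero, nonnegative, smooth functions $\beta$, supported in $[1,11/10]$, and $\chi$, radial and supported in the unit ball of $\R^{d-1}$. We take the divergence-free datum
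\begin{equation}\label{profile}
\hat U_0(\Xi)=-i\,\Xi_2\,\beta(\Xi_1)\chi(\Xi')\Big(e_2-\frac{\Xi_2}{\Xi_1}e_1\Big).
\end{equation}
Let $U^{(n)}$ be the Picard terms of \eqref{resc}. They are divergence-free, and by induction
\begin{equation}\label{supp}
\operatorname{supp}\hat U^{(n)}\subset\{n\le\Xi_1\le\tfrac{11}{10}n,\ |\Xi'|\le\Xi_1\}.
\end{equation}
On this set $\operatorname{Re}q_\eps\ge\Xi_1^2/2$ for all \emph{complex} $\eps$ with $|\eps|<1/2$. So the terms are defined for these $\eps$ as well. With $\Gamma_n=\{n\le\Xi_1\le2n,\ |\Xi'|\le\Xi_1\}$, set
\[
\mathcal L_n(\eps)=\sum_{k\le2n}\int_{\Gamma_n}i\,\Xi_2\,\hat U^{(k)}_2(1,\Xi)\,d\Xi .
\]
The constants in the next three lemmas are independent of $\nu\in[0,1]$ and of large $\lambda$. In the periodic case, ``large'' means that the Riemann sums of the fixed functions that occur are close to their integrals.

\begin{lemma}\label{upper}
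The functions $\mathcal L_n$ are holomorphic in $|\eps|<1/2$, and $|\mathcal L_n(\eps)|\le Cn^2e^{Kn}$ there for some constant $K\ge0$.
\end{lemma}

\begin{proof}
On the set \eqref{supp} the matrix $P_\eps$ is holomorphic in $\eps$ and bounded, $|e^{-\nu\tau q_\eps}|\le1$, and $|\Xi|\le2n$. Thus $\hat U^{(n)}$ is holomorphic in $\eps$, and $a_n(\tau)=\|\hat U^{(n)}(\tau)\|_{L^1}$ satisfies
\[
a_1\le C,\qquad a_n(\tau)\le Cn\sum_{k=1}^{n-1}\int_0^\tau a_ka_{n-k}\,d\tau'.
\]
Since $n/(n-1)\le2$, induction and the Catalan bound give $a_n(\tau)\le C^n\tau^{n-1}$. The lemma follows.
\end{proof}

At $\eps=0$ the system \eqref{resc} is of Prandtl type, and it closes on an axis of symmetry, as in the work of E and Engquist \cite{EE}. For one-sided spectra the equation on the axis has nonnegative Fourier coefficients. This allows an iteration like that of Montgomery-Smith \cite{MS}.

\begin{lemma}\label{lower}
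We have $\kappa(\mathcal L_n(0))\le C$.
\end{lemma}

\begin{proof}
The matrix $P_0$ changes only the first component. Hence $U^{(n)}_j=0$ for $j\ge3$, and for $n\ge2$
\[
(\partial_\tau-\nu\partial_1^2)U_2^{(n)}=-\sum_{k=1}^{n-1}\big(U_1^{(k)}\partial_1U_2^{(n-k)}+U_2^{(k)}\partial_2U_2^{(n-k)}\big),\qquad
\partial_1U_1^{(n)}=-\partial_2U_2^{(n)} .
\]
By induction, $U_2^{(n)}$ is odd and $U_1^{(n)}$ is even in $X_2$. Let $F_n(\tau,X_1)$ be the restriction of $\partial_2U^{(n)}_2$ to the axis $X'=0$, so that
\[
\hat F_n(\tau,a)=\int i\,\Xi_2\,\hat U^{(n)}_2(\tau,a,\Xi')\,d\Xi'.
\]
Differentiating in $X_2$ and restricting to the axis, we find
\[
(\partial_\tau-\nu\partial_1^2)F_n=\sum_{k=1}^{n-1}\big((\partial_1^{-1}F_k)\,\partial_1F_{n-k}-F_kF_{n-k}\big).
\]
The symbol on the right is $b/a-1$, where $a,b>0$ are the two input frequencies. After symmetrization,
\begin{equation}\label{axis}
(\partial_\tau+\nu z^2)\hat F_n(z)=\sum_{k=1}^{n-1}\int_{a+b=z}\frac{(a-b)^2}{2ab}\,\hat F_k(a)\hat F_{n-k}(b)\,da .
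\end{equation}
By \eqref{profile}, $\hat F_1=e^{-\nu\tau a^2}\beta(a)\int\Xi_2^2\chi\,d\Xi'\ge0$. It follows that $\hat F_n\ge0$ for every $n$. Put $m_n(\tau)=\int\hat F_n(\tau,a)\,da$. By \eqref{supp} and positivity,
\begin{equation}\label{Lm}
\mathcal L_n(0)\ge m_n(1).
\end{equation}
Also $m_1(\tau)\ge c$ and, by \eqref{axis}, $m_2(\tau)\ge c\tau$ on $[0,1]$.

The kernel in \eqref{axis} vanishes on the diagonal, so we iterate along the Fibonacci numbers $n_1=1$, $n_2=2$, $n_{i+1}=n_i+n_{i-1}$. We have $n_i/n_{i-1}\ge3/2$. If $a\in\operatorname{supp}\hat F_{n_{i-1}}$ and $b\in\operatorname{supp}\hat F_{n_i}$, then $b/a\ge4/3$ by \eqref{supp}, and the kernel is at least $1/24$. Keeping only this term of \eqref{axis}, we obtain
\[
m_{n_{i+1}}(\tau)\ge\frac1{24}\int_0^\tau e^{-2n_{i+1}^2(\tau-\tau')}m_{n_i}(\tau')\,m_{n_{i-1}}(\tau')\,d\tau'.
\]
Let $\tau_1=0$, $\tau_2=1/4$ and $\tau_{i+1}=\tau_i+n_{i+1}^{-2}$ for $i\ge2$. Then $\tau_i<1$ for all $i$. The numbers $g_i=\inf_{[\tau_i,1]}m_{n_i}$ satisfy
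\[
g_1,g_2\ge c,\qquad g_{i+1}\ge\frac{g_i\,g_{i-1}}{24e^2\,n_{i+1}^2}\ge e^{-C_2i}g_i\,g_{i-1}\quad(i\ge2).
\]
So $y_i=C_2(i+2)-\log g_i$ obeys $y_{i+1}\le y_i+y_{i-1}$, and hence $y_i\le Cn_i$. By \eqref{Lm}, $\mathcal L_{n_i}(0)\ge g_i\ge e^{-Cn_i}$.
\end{proof}

\begin{lemma}\label{aspect}
Let $\kappa_{\lambda,T}(\ell)=\kappa\big(\mathcal L_n(1/(\ell^2\lambda))\big)$. Then $\int_I\kappa_{\lambda,T}(\ell)_+\,d\ell\le C$.
\end{lemma}

\begin{proof}
For $\lambda\ge4/\ell_0^2$, the functions $z\mapsto\mathcal L_n(z/(\ell_0^2\lambda))$ are holomorphic in $|z|<2$. By Lemmas \ref{upper} and \ref{lower}, we may apply Lemma \ref{sub} of the Appendix with $z^0=0$. The substitution $z=\ell_0^2/\ell^2\in[1/4,1]$ gives the claim.
\end{proof}

\subsection{Real solutions}
We now superpose these complex solutions at widely separated frequencies and pass to real data.

\subsubsection*{\bf Proof of Theorem \ref{thmC}.}
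It is enough to treat almost every $\ell\in I$. On $\R^d$, any one such $\ell$ will do.

\smallskip
\emph{Step 1: the building blocks.} We will choose perfect squares $\lambda_1<\lambda_2<\cdots$, independent of $\ell\in I$. Set
\[
\rho_j=\sigma-j^4/\lambda_j,\qquad T_j=2^je^{2j^4}\lambda_j^{-2-\delta}.
\]
For fixed $j$, both $T_j$ and $\lambda_j^2T_j$ tend to zero as $\lambda_j\to\infty$. We take $\lambda_j$ so large that Subsection 4.3 applies with $(\lambda,T)=(\lambda_j,T_j)$, that $\rho_j\ge\sigma/2$, and that
\begin{equation}\label{om}
\omega(T_j)\le\tfrac12j^4\big(2^{-j}e^{-2j^4}\big)^\gamma,\qquad\text{that is,}\qquad \omega(T_j)T_j^\gamma\le\frac{j^4}{2\lambda_j}.
\end{equation}
Let $\mu_j$ and $S_j$ be the corresponding $\mu$ and $S$. Define
\[
Z_j(x)=T_j^{-1}S_j^{-1}U_0(S_jx),\qquad \hat W_j=e^{-\rho_j\xi_1}\hat Z_j .
\]
These are complex divergence-free fields. On their spectrum,
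\[
\lambda_j\le\xi_1\le\tfrac{11}{10}\lambda_j,\qquad 0\le|\xi|-\xi_1\le\frac{\mu_j^2}{2\lambda_j}\le C .
\]
Moreover,
\[
\|\hat Z_j\|_{L^2}\le\frac{C}{T_j\,\mu_j\,(\lambda_j\mu_j^{d-1})^{1/2}}\le CT_j^{-1}\lambda_j^{-(d+3)/4}=CT_j^{-1}\lambda_j^{-s_d-2}.
\]
It follows that
\begin{equation}\label{Wj}
\|W_j\|_{Gv(\sigma,s)}\le Ce^{2j^4}T_j^{-1}\lambda_j^{-2-\delta}=C2^{-j},\qquad
[W_j]_{\rho_j,\lambda_j}\le\frac C{\lambda_jT_j}.
\end{equation}

Next we compare different scales. For $i<j$ we have $[W_i]_{\rho_j,\lambda_j}\le C_i\lambda_j^{1/2}$, with $C_i$ independent of $\lambda_j$. On the other hand,
\[
(\lambda_jT_j)^{-1}=2^{-j}e^{-2j^4}\lambda_j^{1+\delta}\ge1 .
\]
For $i>j$, the first bound in \eqref{Wj} gives $[W_i]_{\rho_j,\lambda_j}\le C\lambda_i^{3/2+\delta}e^{-\lambda_i/\lambda_j}$. This is at most $2^{-i}$ if $\lambda_i$ is large in terms of its predecessors. Choosing each $\lambda_j$ large enough in turn, we therefore arrange that
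\begin{equation}\label{others}
\sum_{i\ne j}[W_i]_{\rho_j,\lambda_j}\le\frac2{\lambda_jT_j}\qquad\text{for all }j .
\end{equation}
The conjugate fields $\overline{W_j}$ have the same norms as the $W_j$.

\smallskip
\emph{Step 2: the choice of $\ell$ and of the data.} By Lemma \ref{aspect}, the series $\sum_jj^{-2}\kappa_{\lambda_j,T_j}(\ell)_+$ is integrable over $I$. Hence, for almost every $\ell\in I$,
\begin{equation}\label{goodl}
\kappa_{\lambda_j,T_j}(\ell)_+\le C_\ell\,j^2\qquad\text{for all }j .
\end{equation}
Fix such an $\ell$. Put $P_j=W_j+\overline{W_j}$ and $Q_j=i(W_j-\overline{W_j})$; these fields are real. Let $a_j,b_j$ be uniformly distributed on $[-1,1]$ and $c$ on $[1/2,1]$, all independent. Define
\[
u_0=c\sum_{j\ge j_0}(a_jP_j+b_jQ_j).
\]
By \eqref{Wj}, $\|u_0\|_{Gv(\sigma,s)}\le C2^{-j_0}$. For large $j_0$ the datum is as small as we wish, and the solution $u$ is global.

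\smallskip
\emph{Step 3: functionals that detect the radius.} Define
\[
L_{j,n}(f)=T_j\int_{S_j\Gamma_n}i\,\xi_2\,e^{\rho_j\xi_1}\hat f_2(\xi)\,d\xi .
\]
On $S_j\Gamma_n$ we have $n\lambda_j\le\xi_1\le|\xi|\le3n\lambda_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Lb}
|L_{j,n}(f)|\le C_jn^d\,\|f\|_{Gv(r,0)}\times
\begin{cases}
e^{-(r-\rho_j)\lambda_jn},&r\ge\rho_j,\\
e^{3(\rho_j-r)\lambda_jn},&r\le\rho_j .
\end{cases}
\end{equation}
Let $\kappa_j=\kappa\big(L_{j,n}(u(T_j))\big)$. The first case of \eqref{Lb} shows that
\begin{equation}\label{radk}
\rad(u(T_j))\le\rho_j+(\kappa_j)_+/\lambda_j .
\end{equation}

\smallskip
\emph{Step 4: from complex to real data.} Fix a large $j\ge j_0$ and freeze $a_i,b_i$ for $i\ne j$. Put $R_j=\sum_{i\ge j_0,\,i\neq j}(a_iP_i+b_iQ_i)$ and consider the complex data
\[
v_0(z)=z_1P_j+z_2Q_j+z_3R_j,\qquad |z_1|,|z_2|,|z_3|<2 .
\]
By \eqref{Wj} and \eqref{others}, $[v_0(z)]_{\rho_j,\lambda_j}\le C_3/(\lambda_jT_j)$, with $C_3$ independent of $j$ and of the frozen variables. We apply Lemma \ref{ck} with $T=T_j$ and $h=2C_1C_3/\lambda_j$, which is at most $\sigma/4$ for large $j$. The Picard series $v(t;z)$ converges uniformly for $t\le T_j$ and $z$ in the polydisc. Its terms are polynomials in $z$, so
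\[
H_n(z)=L_{j,n}\big(v(T_j;z)\big)
\]
is holomorphic. By the second case of \eqref{Lb},
\[
|H_n(z)|\le C_jn^de^{K'n},\qquad K'=6C_1C_3 .
\]
The constant $K'$ does not depend on $j$.

At $z^0=(1/2,-i/2,0)$ the datum is $v_0(z^0)=W_j$. Multiplication by $e^{-\rho_j\xi_1}$ respects convolution. Hence the Picard terms of $W_j$ are those of $Z_j$ multiplied by this factor on the Fourier side. Undoing the scaling and using \eqref{supp}, we get
\[
H_n(z^0)=\mathcal L_n\big(1/(\ell^2\lambda_j)\big),
\]
where $\mathcal L_n$ is formed with $(\lambda_j,T_j)$. Lemma \ref{sub} and \eqref{goodl} now give
\[
\int_{[-1,1]^3}\kappa\big(H_n(z)\big)_+\,dz\le C(C_\ell\,j^2+K').
\]

Our real datum is $u_0=v_0(ca_j,cb_j,c)$. The random point $(ca_j,cb_j,c)$ lies in $[-1,1]^3$ and has density at most $2$. Averaging also over the frozen variables, we obtain $\mathbb E\,(\kappa_j)_+\le C'_\ell\,j^2$ for all large $j$. Thus the sum of $j^{-4}(\kappa_j)_+$ over large $j$ is finite almost surely, and $(\kappa_j)_+\le j^4/2$ from some index on. By \eqref{radk} and \eqref{om},
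\[
\rad(u(T_j))\le\sigma-\frac{j^4}{2\lambda_j}\le\sigma-\omega(T_j)T_j^\gamma
\]
for all large $j$, almost surely. This proves \eqref{loss}. \qed

\section{PROOFS OF APPLICATIONS}

We apply Theorem \ref{thmC} with $\omega(t)=t$ and $s=s_d-1/k$, $k=1,2,\dots$, and discard the union of the exceptional sets of $\ell$. Every $s<s_d$ lies below one of these indices, and the spaces $G^s_\sigma$ grow as $s$ decreases. So for every $s<s_d$ we have arbitrarily small data in $G^s_\sigma$ with $\rad(u(T_j))<\sigma$ along a sequence $T_j\to0$.

\subsection{Proof of Corollary \ref{cor1}.}
Well-posedness for $s\ge s_d$ is contained in Theorem \ref{thmA}. For $s<s_d$ take the data above. Every element of $\bigcup_rG^r_\sigma$ has radius at least $\sigma$, so $u(T_j)$ does not belong to this union. \qed

\subsection{Proof of Corollary \ref{cor2}.}
By Theorem \ref{thmA}, a datum in $G^{s_d}_\sigma$ gives $\rad(u(t))>\sigma$ for all small $t>0$. This proves the last assertion. The data above have $\rad(u_0)\ge\sigma$. If the inequality were strict, they would belong to $G^{s_d}_\sigma$, which we have just excluded. Hence $\rad(u_0)=\sigma$. \qed

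\section{APPENDIX}

The use of subharmonicity in a parameter to transfer an exponential lower bound from one special value is known from the work of Herman \cite{Her} and P\'erez-Marco \cite{PM}. We need the following quantitative form.

\begin{lemma}\label{sub}
Let $H_n$ be holomorphic in the polydisc $\{z\in\mathbb C^m:\max|z_i|<2\}$, and suppose that $|H_n|\le An^Ae^{Kn}$ there, with $A\ge1$ and $K\ge0$. If $\max|z^0_i|\le1$, then
\[
\int_{[-1,1]^m}\kappa\big(H_n(x)\big)_+\,dx\le C_m\Big(\kappa\big(H_n(z^0)\big)_++K\Big).
\]
The constant $C_m$ depends only on $m$, and in particular not on $A$.
\end{lemma}

\begin{proof}
We first show that every nonnegative superharmonic function $\psi$ on the disc $|z|<2$ satisfies
\begin{equation}\label{riesz}
\int_{-1}^1\psi(x)\,dx\le C\psi(z^0),\qquad |z^0|\le1 .
\end{equation}
By the Riesz decomposition \cite{Ran}, $\psi=\int G(\cdot,w)\,d\mathfrak m(w)+\psi_0$. Here $G$ is the Green function of the disc, $\mathfrak m$ is a positive measure, and $\psi_0\ge0$ is harmonic. Harnack's inequality gives \eqref{riesz} for $\psi_0$. It also gives \eqref{riesz} for $G(\cdot,w)$ when $|w|>3/2$, since this function is positive and harmonic in $|z|<3/2$. When $|w|\le3/2$, the integral $\int_{-1}^1G(x,w)\,dx$ is bounded above and $G(z^0,w)$ is bounded below, both by absolute positive constants. Integrating in $w$ proves \eqref{riesz}.

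Now put
\[
\psi_n=K-\frac1n\log\frac{|H_n|}{An^A}\ge0 .
\]
In each variable separately, $\psi_n$ is superharmonic or identically $+\infty$. Applying \eqref{riesz} in one variable after another, we get $\int_{[-1,1]^m}\psi_n\le C^m\psi_n(z^0)$. At every point, $\liminf\psi_n=\kappa(H_n)+K\ge\kappa(H_n)_+$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
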